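\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Sl}{\mathit{Sl}}
\newcommand{\Gl}{\mathit{Gl}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\GU}{\mathit{GU}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\Spin}{\mathit{Spin}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Irreducible symmetric or alternating squares]{Finite linear groups with an irreducible\\ symmetric or alternating square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-self-dual complex representations of almost quasisimple groups whose symmetric or alternating square is irreducible. Outside an explicit list of sixty groups with known character tables, there are exactly five infinite families. This is the case that Kr\"amer and Weissauer left open in their classification of small representations. The proof uses a dimension bound that holds for all reductive groups. As an application we solve Dynkin's restriction problem for these subgroups of the general linear group, in the sense of finding all subgroups that occur.
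\end{abstract}

\maketitle

\section{Introduction}

This paper is about finite groups that act irreducibly on the symmetric or the alternating square of a complex representation $V$. In geometry these squares are often the only tensor constructions that one can decompose, so one wants to know what they reveal about a monodromy or Tannaka group. The same question arises in the study of maximal subgroups of classical groups~\cite{MM,MRT}. Put
\[
 T_{+1}(V)=S^2(V),\qquad T_{-1}(V)=\Lambda^2(V),\qquad d=\dim V .
\]
Kr\"amer and Weissauer call $V$ {\em small} if some $T_\epsilon(V)$ is irreducible up to one trivial summand. Their classification of small representations~\cite[th.~1.1]{KW} leaves one case open, labelled (e$_1$). There the group is finite modulo its centre and has a quasisimple normal subgroup $L$ acting irreducibly on $V$.

\medskip

If $V|_L$ is self-dual, or if both squares are irreducible, this case is covered by Magaard, Malle and Tiep~\cite[th.~7.14]{MMT}; see also~\cite{MM,GT1}. These hypotheses say that $V\otimes V^\vee$ has very few summands, which bounds $d$. No comparable bound was available when just one square is irreducible. Guralnick and Tiep point out this obstacle in~\cite{GT2}, where they classify the groups that are irreducible on $S^k(V)$ for some $k\geq 4$. Magaard, R\"ohrle and Testerman~\cite{MRT} study other tensor constructions for classical groups, under a largeness hypothesis on $V$. We treat the remaining case with no such hypothesis. A small representation that is not self-dual has an irreducible square, so the result takes the following form.

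\begin{thm}\label{thm:main}
Let $G\subset \Gl(V)$ be a finite group with a quasisimple normal subgroup $L$ such that $V|_L$ is irreducible and not self-dual. Suppose that $S=L/Z(L)$ is not in table~\ref{tab:small}. Then $T_\epsilon(V)$ is irreducible under $G$ iff $L$ is the image of one of the following representations.
\begin{enumerate}
\item[(a)] A Weil representation of $\Sp_{2n}(3)$, $n\geq 3$, with $d=(3^n\pm1)/2$ and any $\epsilon$.
\item[(b)] The symmetric square of a Weil representation of dimension $(3^n-1)/2$ of $\Sp_{2n}(3)$, $n\geq 3$, with $d=(9^n-1)/8$ and $\epsilon=-1$.
\item[(c)] A Weil representation of $\Sp_{2n}(7)$, $n\geq 2$, with $d=(7^n-\epsilon)/2$.
\item[(d)] A Weil representation of $\SU_n(2)$, $n\geq 7$, with $d=(2^n-(-1)^n)/3$ and any~$\epsilon$.
\item[(e)] A non-self-dual Weil representation of $\SU_n(3)$, $n\geq 5$, with $\epsilon=(-1)^n$. Here $d=(3^n-(-1)^n)/4$.
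\end{enumerate}
In these cases $T_\epsilon(V)$ is already irreducible under $L$.
\end{thm}

\begin{table}[ht]
\[
\begin{array}{|l|}\hline
\textnormal{the 26 sporadic groups, and $A_n$ for $5\leq n\leq 13$}\\
L_2(7),\ L_2(11),\ L_2(27),\ L_3(3),\ L_3(4),\ L_4(3),\ L_5(2)\\
U_3(3),\ U_3(8),\ U_4(2),\ U_4(3),\ U_5(2),\ U_6(2)\\
S_6(2),\ O_7(3),\ O_8^+(2),\ O_{10}^+(2),\ O_{10}^-(2)\\
{}^2B_2(8),\ {}^2B_2(32),\ G_2(3),\ G_2(4),\ {}^2F_4(2)',\ F_4(2),\ {}^2E_6(2)\\ \hline
\end{array}
\]
\caption{The sixty excluded simple groups, in the notation of~\cite{Atlas}.}
\label{tab:small}
\end{table}

The groups in table~\ref{tab:small} give finitely many further examples. Finding them is a computation of scalar products in known character tables~\cite{Atlas,GAP}, which is not carried out here. The main content of the theorem is that the list (a)--(e) is complete. The families (a) and (d) are well known~\cite{MT,MMT}, and (c) and (e) come from standard dual pairs. We have not found (b) in the literature. It shows that Weil representations are not the only examples in large rank.

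\medskip

The missing dimension bound comes from the next result, whose proof does not use the classification of finite simple groups.

\begin{thm}\label{thm:crossing}
Let $V$ be an irreducible representation of dimension $d\geq2$ of a complex reductive group, possibly finite. Suppose that $T_\epsilon(V)$ is irreducible and does not embed in $T_{-\epsilon}(V)$. Then $V\otimes V^\vee$ is multiplicity free, its irreducible summands are orthogonal, and each nontrivial one has dimension at least $d-1$.
\end{thm}

The bound is attained by the group of monomial matrices. For a finite group it bounds $d$ by the index of any reducible subgroup. It thus plays the role that the inequality $\dim V\leq\dim\mathfrak g$ plays for Lie algebras in~\cite{KW}. We need it above all for groups over $\bbF_2$ and for $\Sp_{2n}(3)$. Over larger fields we mostly look for small submodules of $T_\epsilon(V)$ under a parabolic subgroup. That idea is taken from~\cite{MM,MMT,GT2}; the version in section~\ref{sec:root} is sharp enough to work down to $\bbF_3$ and in low rank.

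\medskip

Except in the proof of theorem~\ref{thm:crossing}, the letters $G,L,S,V$ are as in theorem~\ref{thm:main}, and $T=T_\epsilon(V)$. By Schur's lemma $G/Z(G)\subset\Aut(S)$. If $S$ is of Lie type over $\bbF_q$ with $q=p^f$, then $L$ is a quotient of the simply connected group, because all exceptional Schur multipliers belong to groups in table~\ref{tab:small}. We refer to $L$ by the name of this simply connected group.

\section{A crossing identity}

{\em Proof of theorem~\ref{thm:crossing}.} We replace the group by a maximal compact subgroup and fix an invariant Hermitian form. Let $\tau$ be the flip on $V\otimes V$. The two squares have no common summand, so every equivariant endomorphism of $V\otimes V$ commutes with $\tau$. In other words, $\Lambda^2(\End V)$ has no invariants. Since $\End V$ is self-dual, it must be multiplicity free with only orthogonal summands. In particular each summand is stable under $X\mapsto X^*$.

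Let $W\subset\End V$ be a nontrivial irreducible summand. Choose Hermitian operators $A_1,\dots,A_m$ which form an orthonormal basis of $W$ for the trace form. The operator $\sum A_i\otimes A_i$ is equivariant and commutes with $\tau$, so it is a scalar on $T_\epsilon(V)$. Since $\tr A_i=0$ and $\tr A_i^2=1$, taking traces determines this scalar:
\[
 \sum_i (A_i\otimes A_i)(1+\epsilon\tau)=\epsilon c\,(1+\epsilon\tau)
 \quad\textnormal{with}\quad c=\frac{m}{d(d+\epsilon)}.
\]
Multiply on the left by $X\otimes1$ and take the trace over the first factor. This gives
\[
 \sum_i\tr(XA_i)A_i+\epsilon\sum_iA_iXA_i=\epsilon c\,(\tr X+\epsilon X).
\]
Hence the map $\Phi(X)=\sum A_iXA_i$ acts on $W$ as the scalar $-\epsilon(1-c)$. But $\Phi$ preserves positivity, and $\Phi(1)=m/d$ by Schur's lemma. So $\|\Phi(X)\|\leq(m/d)\|X\|$ in the operator norm for all Hermitian $X$. It follows that $1-c\leq m/d$, that is,
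\[
 m\;\geq\;\frac{d(d+\epsilon)}{d+\epsilon+1}\;\geq\; d-1. \qquad\qed
\]

\begin{cor}\label{cor:bound}
If $T$ is irreducible under $G$, the conclusions of theorem~\ref{thm:crossing} hold. Suppose moreover that $H\subset L$ is a subgroup with $0\neq V^H\neq V$, and let $\mathcal H$ be the set of its $G$-conjugates. Then
\[
 d\;\leq\;\dim W+1\;\leq\;|\mathcal H|
\]
for some nontrivial irreducible summand $W$ of the permutation module $\bbC[\mathcal H]$.
\end{cor}

{\em Proof.} Let $\chi$ be the character of $V$. If $\Lambda^2(V)$ embeds in $S^2(V)$, then $g\mapsto\chi(g^2)$ is the character of a representation of dimension $d$. Any lift of an involution of $S$ acts on it as a scalar, so the quasisimple group $L$ acts trivially. Then $g^2=1$ for all $g\in L$, which is absurd. So theorem~\ref{thm:crossing} applies. The projectors onto the spaces $V^{H'}$ with $H'\in\mathcal H$ span a quotient of $\bbC[\mathcal H]$ in $\End V$, and they are not scalars. Take for $W$ a nontrivial irreducible summand of this span. \qed

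\medskip

We will use two more consequences of the irreducibility of $T$. First,
\begin{equation}\label{eq:order}
 \dim T \ \textnormal{ divides }\ |\Aut S| \qquad\textnormal{and}\qquad (\dim T)^2\leq|\Aut S|.
\end{equation}
Second, if $N\subset T$ is a nonzero subspace stable under a subgroup $P\subset G$, then its translates span $T$, so
\begin{equation}\label{eq:frob}
 d(d-1)\;\leq\;2\,[G:P]\,\dim N .
\end{equation}

\section{Weil representations}

We recall the following representations $\omega$ of dimension $q^n$, see~\cite{Ge}. For $\Gl_n(q)$ with $n\geq3$, let $\omega$ be the permutation representation on $\bbF_q^n$. For $\GU_n(q)$ with $n\geq3$, it is the representation with character $(-1)^n(-q)^{\dim\ker(g-1)}$. For $\Sp_{2n}(q)$ with $q$ odd, it is the oscillator representation on the functions on $\bbF_q^n$ attached to an additive character $\psi$. The nontrivial irreducible summands of $\omega$ under $\Sl_n(q)$, $\SU_n(q)$ or $\Sp_{2n}(q)$ are the {\em Weil representations}.

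In the linear and unitary cases they are indexed by the characters $\alpha$ of the centre of $\Gl_n(q)$ or $\GU_n(q)$. The non-self-dual ones are the eigenspaces $\omega_\alpha$ with $\alpha^2\neq1$. In the symplectic case they are the spaces $\omega^\pm$ of even and odd functions, and they are not self-dual iff $q\equiv3\bmod4$. For such $q$ the outer diagonal automorphism of $\Sp_{2n}(q)$ inverts all conjugacy classes~\cite{Wo}, so it is not induced by an element of $G$.

\medskip

In the symplectic case let $E=\bbF_q^t$ carry the form $\sum x_i^2$. Then $\omega^{\otimes t}$ is the space of functions on $E^n$, and the permutation action of $O(E)$ commutes with $\Sp_{2n}(q)$. For an isotropic vector $e\neq0$ in $E$, let $\pi_e$ be the orthogonal projector onto the functions that are supported on $(e^\perp)^n$ and invariant under translation by $(\bbF_qe)^n$. The next lemma is a form of a known description of the commutant~\cite{Ho,GNW}.

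\begin{lem}\label{lem:commutant}
Let $H=\bigcap_e\ker\pi_e\subset\omega^{\otimes t}$. For every irreducible representation $\sigma$ of $O(E)$, the space $\Hom_{O(E)}(\sigma,H)$ is zero or irreducible under $\Sp_{2n}(q)$.
\end{lem}

{\em Proof.} Let $X=\bbF_q^{2n}$. The Weyl operators $w(u)$ for $u\in E\otimes X$ form a basis of $\End(\omega^{\otimes t})$, permuted naturally by $O(E)\times\Sp(X)$. They satisfy
\[
 w(u)w(v)=\psi(\tfrac12\langle u,v\rangle)\,w(u+v),
\]
and $\pi_e$ is the average of the $w(e\otimes x)$. By Witt's theorem, the $\Sp(X)$-orbit of $u\in\Hom(E^\vee,X)$ is determined by its kernel and the pull-back of the symplectic form. So the commutant of $\Sp(X)$ is spanned by the operators
\[
 A=\sum_{u\in F\otimes X}\psi(\tfrac12\langle u,\beta u\rangle)\,w(u),
\]
where $F\subset E$ is a subspace and $\beta\in\End E$ is skew. For $a\in F$, $b\in-\beta a+F^\perp$ and $x\in X$, the substitution $u\mapsto u+a\otimes x$ gives
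\[
 w((b+\tfrac a2)\otimes x)\,A=A\,w((b-\tfrac a2)\otimes x).
\]
The pairs $(b+\frac a2,b-\frac a2)$ form a subspace of dimension $t$ in $E\oplus E$, and their two components have equal norm since $a\perp b$. If this subspace contains some $(0,e)\neq0$, then $e$ is isotropic and $A=A\pi_e$ kills $H$. Otherwise it is the graph of an isometry, and then $A$ is a multiple of an element of $O(E)$. So every $\Sp(X)$-endomorphism of $H$ comes from the group algebra of $O(E)$, and the lemma follows. \qed

\begin{prop}\label{prop:weil}
Theorem~\ref{thm:main} holds if $V|_L$ is a Weil representation.
\end{prop}

{\em Proof.} In the three cases the group $\Gamma=\Gl_2(q)$, $\GU_2(q)$ or $O(\bbF_q^2)$ acts on $\omega\otimes\omega$ and commutes with $\Gl_n(q)$, $\GU_n(q)$ or $\Sp_{2n}(q)$. Let $B\subset\Gamma$ be the monomial subgroup and $s\in B$ the transposition. Then $s$ acts as the flip, except in the unitary case, where it acts as a multiple of the flip and comparing traces gives the factor $(-1)^n$. Hence
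\[
 T=\Hom_\Gamma(I,\omega\otimes\omega)\quad\textnormal{with}\quad I=\Ind_B^\Gamma(\lambda)
\]
for a linear character $\lambda$ of $B$.

\smallskip

{\em Linear groups.} Here $\Gamma$ has a regular orbit on pairs of vectors, so all its irreducible representations occur in $\omega\otimes\omega$. They have dimension at most $q+1$. Up to a twist, $I$ consists of the symmetric or the antisymmetric functions on pairs of distinct points of the projective line. So it has dimension $q(q+1)/2$ and contains a Steinberg module of dimension $q$. Thus $T$ has more than $q/2$ irreducible summands under $\Gl_n(q)$. Since the transpose inverse does not fix $V$, the image of $\bbC^*\times\Gl_n(q)$ has index at most $f\leq q/2$ in the normalizer of $L$. So $T$ is reducible.

\smallskip

{\em Unitary groups.} The image of $\bbC^*\times\GU_n(q)$ has index $f'$ in the normalizer of $L$, where $f'$ is the order of the stabilizer of $\alpha$ in $\Aut(\bbF_{q^2})$. The involution of this group inverts $\alpha$, so $f'$ is an odd divisor of $f$.

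For $n=3$ we have $d=q^2-q+1$, and the character degrees of $\GU_3(q)$ are at most $(q+1)(q^2-1)$. So irreducibility of $T$ requires $q(q^2-q+1)\leq2f'(q+1)^2$. This fails for $q\geq4$, $q\neq8$.

Let $n\geq4$. Exactly $q^3-1$ elements $g\neq1$ of $\Gamma$ have the eigenvalue $1$. They have trace $(-q)^n$ on $\omega\otimes\omega$, and the other elements $g\neq 1$ have trace $1$. So each irreducible representation of $\Gamma$ occurs with multiplicity at least
\[
 (q^{2n}-q^{n+3})/|\Gamma|-1\;>\;q+1 .
\]
As $\dim I=q(q-1)/2$, the module $T$ has at least $q(q-1)/(2q+2)$ irreducible summands under $\GU_n(q)$. For $q\geq4$ this exceeds $f'$.

Now let $q\leq3$, so that $n\geq5$. The character of $\omega\otimes\omega$ is the permutation character on $\bbF_{q^2}^n$. By Witt's theorem both $\SU_n(q)$ and $\GU_n(q)$ have $q+1$ orbits on vectors and $q^4+q^3+q+1$ orbits on pairs of vectors. On the complement of the invariants in $\omega\otimes\omega$, their commutant therefore has dimension
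\[
 q^4+q^3+q+1-(q+1)^2=|\Gamma| .
\]
This complement contains $T$ and every irreducible representation of $\Gamma$. So the commutant is $\bbC[\Gamma]$. As $f'=1$, it follows that $T$ is irreducible under $G$, or under $L$, iff $I$ is irreducible. For $q=2$ we have $\dim I=1$, which gives (d). For $q=3$ we have $\alpha(-1)=-1$. Then $I\otimes(\alpha\circ\det)^{-1}$ is induced from a dihedral subgroup of order $8$ to $\mathit{PGU}_2(3)\cong\mathfrak S_4$. The inducing character is trivial on the rotations and takes the value $-(-1)^n\epsilon$ at $s$. The induced module is irreducible iff this value is $-1$, which gives (e).

\smallskip

{\em Symplectic groups.} Here $q\equiv3\bmod4$ and $V=\omega^\eta$ with $\eta=\pm1$. For $n=1$ we have $\dim T\geq(q-1)(q-3)/8>f(q+1)$, since $q\geq19$ and $q\neq27$. So $T$ is reducible.

Let $n\geq2$. The plane $E$ is anisotropic, and $\Gamma$ is dihedral of order $2(q+1)$ with a regular orbit on $E^n$. By lemma~\ref{lem:commutant}, $T|_L$ is irreducible iff $I$ is. On the rotations, $I$ is the sum of the $(q+1)/4$ characters that take the value $\eta\epsilon$ at a rotation of order four. So $I$ is irreducible iff $q=3$, or $q=7$ and $\eta=-\epsilon$. This gives (a) and (c), and for $f=1$ we are done because $G=Z(G)L$. For $f>1$ choose $\psi$ to be Frobenius invariant. The normalizer of $L$ is then generated by $L$, the scalars and the Frobenius of $\bbF_q^n$. So it preserves the decomposition of $T$ according to the orders of the above characters. Since $f$ is odd, $q+1$ has an odd prime factor. Hence several orders occur and $T$ is reducible. \qed

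\begin{prop}\label{prop:new}
Let $U=\omega^-$ for $\Sp_{2n}(3)$ with $n\geq3$. Then $S^2(U)$ is irreducible and not self-dual. Its alternating square is irreducible and its symmetric square is reducible.
\end{prop}

{\em Proof.} We have just seen that $S^2(U)$ is irreducible. Put $b=3^{n-1}$. A transvection acts on $U$ with eigenvalues $1$ and $\zeta$ of multiplicities $(b-1)/2$ and $b$, where $\zeta$ has order three. On $S^2(U)$ the eigenvalues $\zeta$ and $\zeta^2$ then have the distinct multiplicities $b(b\mp1)/2$. So $S^2(U)$ is not self-dual. Its symmetric square properly contains $S^4(U)$.

Its alternating square is the Schur functor of $U$ for the partition $(3,1)$. Take $E=\bbF_3^4$ with monomial group $B=\{\pm1\}^4\rtimes\mathfrak S_4$. Let $\rho$ be the three-dimensional standard representation of $\mathfrak S_4$, twisted by the product of the four signs. Then
\[
 \Lambda^2(S^2(U))=\Hom_B(\rho,\omega^{\otimes4}).
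\]
Every nonzero isotropic vector is $B$-conjugate to $e=(1,1,1,0)$. Let $\mathfrak S_3$ act on the first three coordinates by $g\mapsto\mathrm{sgn}(g)g$. This subgroup of $B$ acts trivially on $e^\perp/\bbF_3e$, hence on the image of $\pi_e$. But it has no invariants in $\rho$. So all $\pi_e$ kill the $\rho$-isotypic component of $\omega^{\otimes4}$, and
\[
 \Lambda^2(S^2(U))=\Hom_{O(E)}(\Ind_B^{O(E)}\rho,\,H).
\]
By lemma~\ref{lem:commutant} it remains to show that the induced representation is irreducible. The vectors of norm $2$ in $E$ are those with two nonzero coordinates. Their reflections generate a normal subgroup $D$ of $O(E)$ that lies in $B$. The restriction $\rho|_D$ is irreducible, and its kernel is the group of even sign changes. The normalizer of this kernel permutes the coordinate axes, so it equals $B$. Hence $B$ is the inertia group of $\rho|_D$, and Clifford theory applies. \qed

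\section{Long root subgroups}\label{sec:root}

\begin{lem}\label{lem:fixed}
Suppose that a group of Lie type contains a subgroup of type $\Sl_3(q)$, $\SU_4(q)$ or $\Sp_6(3)$ whose transvection subgroups are long root subgroups. Then a long root subgroup has nonzero invariants in every nonzero representation.
\end{lem}

{\em Proof.} In these three groups, the stabilizer of a plane, resp.\ of a maximal isotropic subspace, has an abelian unipotent radical. Its characters correspond to linear forms in two variables, Hermitian forms in two variables, or quadratic forms in three variables. Each such form has a nontrivial zero, and the character is trivial on the corresponding transvection subgroup. \qed

\medskip

For the rest of this section let $L$ be of one of the types in table~\ref{tab:nu}, with $q\geq3$. Let $Z\subset L$ be a long root subgroup and $P=N_G(Z)$. We use the following standard facts. The unipotent radical $Q$ of $P\cap L$ is a Heisenberg group of order $q^{2a+1}$ with centre $Z$. For each character $\psi\neq1$ of $Z$ it has a unique irreducible representation $H_\psi$ with central character $\psi$. This has dimension $q^a$, and its character vanishes outside $Z$. The group $P\cap L$ permutes these $\psi$ transitively. Finally $[G:P]=\nu/(q-1)$, where $\nu$ is the number of long root elements.

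\begin{table}[ht]
\[
\begin{array}{|l|c|l|}\hline
 & a & \nu\\ \hline
\Sl_n(q),\ n\geq3 & n-2 & (q^n-1)(q^{n-1}-1)/(q-1)\\
\SU_n(q),\ n\geq3 & n-2 & (q^n-(-1)^n)(q^{n-1}+(-1)^n)/(q+1)\\
\Spin_{2n+1}(q),\ n\geq3,\ q\textnormal{ odd} & 2n-3 & (q^{2n}-1)(q^{2n-2}-1)/(q^2-1)\\
\Spin^\eta_{2n}(q),\ n\geq5 & 2n-4 & (q^n-\eta)(q^{2n-2}-1)(q^{n-2}+\eta)/(q^2-1)\\
E_6^\eta(q) & 10 & (q^9-\eta)(q^{12}-1)(q^4+1)/(q^3-\eta)\\
E_7(q) & 16 & (q^{14}-1)(q^{18}-1)(q^6+1)/(q^4-1)\\ \hline
\end{array}
\]
\caption{Long root elements. The sign $\eta=-1$ denotes the twisted form.}
\label{tab:nu}
\end{table}

\begin{prop}\label{prop:root}
If $T$ is irreducible, then $d(d-1)\leq\nu$ for odd $q$, and $d\leq\nu/(q^a(q-2))$ for even $q$.
\end{prop}

{\em Proof.} Write the $\psi$-eigenspace of $Z$ as $V_\psi=H_\psi\otimes M_\psi$. The number $\mu=\dim M_\psi$ is positive and independent of $\psi\neq1$. Our main task is to show that $\mu=1$.

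\smallskip

{\em Step 1: A lower bound for $P$-submodules.} In the unitary case we have $d\geq(q-1)q^a\mu\geq12$ and $\nu\leq q^{2a}(q^2-q+1)$. Hence $\nu\mu^2\leq\frac74d^2$. In the other cases $Q$ contains a conjugate $Z'$ of $Z$ with $Z'\cap Z=1$. It fixes a subspace of dimension $q^{a-1}\mu$ in each $V_\psi$, so $\dim V^Z=\dim V^{Z'}\geq(q-1)q^{a-1}\mu$. Therefore $d\geq(q^2-1)q^{a-1}\mu\geq24$. Together with $\nu<q^{2a+3}/(q-1)$ this gives $\nu\mu^2<\frac{243}{128}d^2$. In all cases $\nu\mu^2<2d(d-1)$, so by~\eqref{eq:frob}
\begin{equation}\label{eq:large}
 \dim N'>(q-1)\mu^2/4\quad\textnormal{for every nonzero $P$-submodule $N'\subset T$.}
\end{equation}

Let $Z^-$ be an opposite root subgroup and $R=P\cap N_G(Z^-)$, so that $P=QR$. The group $R$ normalizes the diagonal torus $A\cong\bbF_q^*$ of $\langle Z,Z^-\rangle\cong\Sl_2(q)$, which acts on $Z$ by squares.

\smallskip

{\em Step 2: Even $q$.} The $Q$-invariants in $H_\psi\otimes H_\psi$ form a line, on which the flip acts by a sign. So $T_\epsilon(V_\psi)^Q$ has dimension $\mu(\mu\pm1)/2$. The torus $A$ permutes the $\psi$ simply transitively. Hence the $A$-invariants in $\bigoplus_\psi T_\epsilon(V_\psi)^Q$ form a $P$-module of the same dimension. For $\mu\geq2$ this is nonzero and at most $\frac34\mu^2$, contrary to~\eqref{eq:large}. So $\mu=1$.

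Let $e_Z$ be the projector onto $\bigoplus_{\psi\neq1} V_\psi$; it has rank $r=(q-1)q^a$. In a nontrivial irreducible representation of $\Sl_2(q)$, the invariants of $Z$ make up a fraction at most $2/(q+1)$ of the dimension. There the sum of the $q+1$ conjugates of $e_Z$ is thus a scalar $\geq q-1$. By double transitivity we get $\tr(e_Ze_{Z^-})\geq(1-2/q)\,r$ on $V$. The sum of all $L$-conjugates of $e_Z$ is the scalar $\nu r/((q-1)d)$, and $q^{2a+1}$ of the root subgroups are opposite to $Z$. Since the trace of a product of two orthogonal projectors is nonnegative,
\[
 \frac{\nu r^2}{(q-1)d}\;\geq\;q^{2a}(q-2)\,r .
\]
This is the claimed bound.

\smallskip

{\em Step 3: Odd $q$.} Now $T$ contains the $P$-module
\[
 N=\bigoplus_{\{\psi,\bar\psi\}}(V_\psi\otimes V_{\bar\psi})^Q=\bigoplus_{\{\psi,\bar\psi\}}M_\psi\otimes M_{\bar\psi}
\]
of dimension $(q-1)\mu^2/2$. It is irreducible by~\eqref{eq:large}. Once we know that $\mu=1$, the claim follows from~\eqref{eq:frob}.

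Fix $\psi$ and put $M=M_\psi$, $M'=M_{\bar\psi}$. Then $M\otimes M'$ is irreducible under its stabilizer in $R$. An element $\delta\in R$ that inverts $Z$ normalizes $Q$, so it acts by
\[
 m\otimes m'\longmapsto h'(m')\otimes h(m)
\]
with isomorphisms $h:M\to M'$ and $h':M'\to M$. If $\delta^2$ acts as a scalar and we identify $M'$ with $M$ via $h$, then $\delta$ is a multiple of the flip.

If $q\equiv1\bmod4$, take $\delta\in A$ of order four. Then $\delta^2$ is central in $R$. So the two eigenspaces of $\delta$ on $M\otimes M'$ have the distinct dimensions $\mu(\mu\pm1)/2$. Since $\langle\delta\rangle$ is normal in $R$, the stabilizer preserves each of them, and $\mu=1$.

If $q\equiv3\bmod4$, the odd part of $A$ permutes the pairs $\{\psi,\bar\psi\}$ simply transitively. Its invariants form a submodule of $N$ of dimension $\mu^2$, so $q=3$.

\smallskip

{\em Step 4: The case $q=3$.} Here $N=M\otimes M'$ and $R=K\langle\delta\rangle$, where $K=C_R(Z)$ and $\delta$ is an element of a maximally split torus of $L$ that inverts $Z$. The involution in $A$ is central in $R$ and inverts $Q/Z$. So $K$ acts on $Q$ through $\Sp_{2a}(3)$, and $H_\psi$ extends uniquely to $Q\rtimes\Sp_{2a}(3)$. This makes $M$ and $M'$ into $K$-modules that are conjugate under $\delta$. The semisimple part of the Levi subgroup $R\cap L$ is
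\[
 \Sl_{n-2}(3),\quad \SU_{n-2}(3),\quad \Sl_2(3)\times\Spin_a(3),\quad \Sl_6(3),\quad\SU_6(3)\quad\textnormal{or}\quad\Spin_{12}^+(3),
\]
with $n\geq5$ in the first two cases and $a\geq5$ in the third. Each factor $K_1$ is normal in $R$. We claim that it acts on $M$ by scalars.

On $K_1=\Sl_2(3)$ the element $\delta$ acts as a matrix of determinant $-1$, so $M'\cong M^\vee$ as $K_1$-modules. Thus $N^{K_1}\neq0$. By irreducibility $K_1$ is trivial on $N$, hence scalar on $M$.

The other factors are quasisimple. Put $C=K_1$ if $K_1$ is $\SU_3(3)$ or $\Spin_5(3)=\Sp_4(3)$, and otherwise let $C$ be the set of long root elements of $K_1$. For $x\in C$ let $Y_x$ and $Y'_x$ be the traceless parts of $x+x^{-1}$ on $M$ and $M'$. Then
\[
 \tr(Y_xY_y)=\tr(Y'_xY'_y)\quad\textnormal{for all } x,y\in C .
\]
Indeed, in the two special cases $\delta$ sends every element to a conjugate of itself or of its inverse, so the characters of $M$ and $M'$ have the same real part. In the other cases $Y_x$ depends only on the root subgroup $\langle x\rangle$, and by the Bruhat decomposition $\delta$ preserves every $K_1$-orbit on pairs of root subgroups. Now $\Omega=\sum_{x\in C}Y_x\otimes Y'_x$ is traceless and commutes with $R$, so it vanishes. Hence
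\[
 0=\tr(\Omega^2)=\sum_{x,y\in C}\tr(Y_xY_y)^2,
\]
and the Hermitian operators $Y_x$ all vanish. In the two special cases a noncentral involution is then a scalar on $M$. In the other cases lemma~\ref{lem:fixed} gives $x+x^{-1}=2$ on $M$. Either way $K_1$ acts trivially on $M$ and $M'$, which proves the claim.

In the unitary case, the elements of $R$ that induce inner-diagonal automorphisms form a subgroup of index at most two. It is generated by $Z(G)$, $R\cap L$ and one further element, so its derived group lies in $\SU_{n-2}(3)$. Hence $\mu^2=\dim N\leq2$.

In the other cases $K\cap L$ is generated by the factors $K_1$ and the involution in $A$, so it acts on $M$ by scalars. It contains $\delta^2$ and $[\delta,K]$. After identifying $M'$ with $M$ via $h$, the element $\delta$ is therefore a multiple of the flip, and each $k\in K$ acts as a multiple of $k\otimes k$. Thus $S^2(M)$ is a submodule of $N$, and $\mu=1$. \qed

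\section{Proof of theorem~\ref{thm:main}}

The listed representations are examples by propositions~\ref{prop:weil} and~\ref{prop:new}. Conversely, assume that $T$ is irreducible and that $V|_L$ is not a Weil representation. We must arrive at case (b). Let $\chi$ be the character of $V|_L$; it is not real. We go through the finite simple groups, using the following known results. In each of them the groups of table~\ref{tab:small} are excluded.

\begin{enumerate}
\item[(F1)] All characters are real for $\Sp_{2n}(q)$ with $q\not\equiv3\bmod4$, for $\Spin^\pm_8(q)$, for $\Omega^\pm_{4m}(q)$ with $q$ even, and for ${}^3D_4(q)$ and $A_{14}$ \cite{TZ2}.

\item[(F2)] The following holds for the nontrivial irreducible characters of classical groups~\cite{TZ1}.
\begin{itemize}
\item For $\Sl_n(q)$ with $n\geq3$ the smallest degree is $d_0=(q^n-q)/(q-1)$. For even $q$, the non-Weil degrees exceed $2(q^n-1)/(q-1)$.
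\item For $\SU_n(q)$ the non-Weil degrees exceed $q^{n-1}$, and for even $q$ they exceed $2q^{n-1}$. For $q=2$ they are at least $(2^n+1)(2^{n-1}-4)/9$.
\item For $\Spin_{2n+1}(q)$ with $q$ odd, the smallest degree is $d_0=(q^{2n}-1)/(q^2-1)$ if $q\geq5$, and $d_0=(3^n-1)(3^n-3)/8$ if $q=3$.
\item For $\Spin^\eta_{2n}(q)$ with $q$ odd it is $d_0=q(q^n-\eta)(q^{n-2}+\eta)/(q^2-1)$, except that $d_0=(3^n-1)(3^{n-1}-1)/8$ for $(q,\eta)=(3,+1)$.
\end{itemize}

\item[(F3)] For $q\geq3$, the groups $E_6^\pm(q)$ and $E_7(q)$ have only one nontrivial irreducible character of degree at most $3q^{11}$, resp.\ $3q^{17}$. The smallest nontrivial degrees of ${}^2B_2(q)$ and ${}^2G_2(q)$ are $(q-1)\sqrt{q/2}$ and $q^2-q+1$. The two smallest of ${}^2F_4(q)$ are $(q^2-1)(q^3+1)\sqrt{q/2}$ and $q(q^2-q+1)(q^4-q^2+1)$ \cite{Lue}.

\item[(F4)] Let $n\geq2$ and $q$ be odd. A nontrivial irreducible representation of $\Sp_{2n}(q)$ in which at most $(q-1)/2$ nontrivial characters of a long root subgroup occur is a Weil representation~\cite{GMST}.
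\end{enumerate}

We also use Lusztig's Jordan decomposition~\cite{Ca,Lus}. It attaches to $\chi$ a semisimple element $s$ of the dual group $L^*$ and a unipotent character $\varphi$ of its centralizer $C(s)$, with
\[
 d=[L^*:C(s)]_{p'}\cdot\varphi(1).
\]
If the algebraic group has connected centre, then $\bar\chi$ corresponds to $(s^{-1},\bar\varphi)$ by~\cite{SV}.

\medskip

{\em Alternating groups.} Here $n\geq14$. Let $x\in L$ be an element of order three over a $3$-cycle. It has a nonzero fixed vector unless $V$ is a basic spin module~\cite{Wa}. For even $n$ a basic spin module is the restriction of the spin representation of $\Spin_{n-1}(\bbC)$, so it is self-dual. For odd $n$ it is the restriction of a half-spin representation, and $G=Z(G)L$. Both squares are then reducible by~\cite[table~1]{KW}.

So corollary~\ref{cor:bound} applies to $\langle x\rangle$, whose conjugates correspond to $3$-element subsets. It gives $d\leq n(n-1)(n-5)/6+1$. This excludes the remaining spin modules, which have dimension at least $2^{\lfloor(n-3)/2\rfloor}(n-2)$ by~\cite{KT}. Thus $L=A_n$, and $n\geq15$ by (F1). Now $\chi$ is one half of a character of $\mathfrak S_n$ with a self-conjugate partition, of degree $2d<n(n-2)(n-4)/3$. But in this range of degrees every partition has a row or column of length at least $n-3$ \cite{Ra}, a contradiction.

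\medskip

{\em The groups of table~\ref{tab:nu} with $q\geq3$.} We apply proposition~\ref{prop:root}. For linear and spin groups with $q$ odd, the values in (F2) satisfy $d_0(d_0-1)>\nu$. (For $\Spin_{2n+1}(3)$ and $\Spin^+_{2n}(3)$ this amounts to $3^n>69$ and $3^n>135$.) For $\Sl_n(q)$ with $q$ even we get $d\leq2(q^n-1)/(q-1)$. For $\SU_n(q)$ we get $d\leq q^{n-1}$ if $q$ is odd, and $d\leq2q^{n-1}$ if $q$ is even. Each of these contradicts (F2). For $E_6^\pm(q)$ and $E_7(q)$ we get $d\leq3q^{a+1}$, so $\chi$ is real by (F3). For orthogonal groups with $q$ even we get $d\leq3q^{2n-3}$, which is excluded next.

\medskip

{\em The groups $\Omega^\eta_{2n}(q)$ with $q$ even.} By (F1), $n\geq5$ is odd. Let $2k$ be the dimension of the fixed space of $s$, and put $j=n-k$. Then
\[
 C(s)=\Omega_{2k}^\pm(q)\times\prod_i\Gl^\pm_{m_i}(q^{b_i})\quad\textnormal{with}\quad\sum_i m_ib_i=j,
\]
where $\Gl^-=\GU$. All unipotent characters of these groups are rational. If $k>0$, then $s$ is inverted by an element of $L^*$, and this element fixes $\varphi$ unless the orthogonal factor of $\varphi$ has a degenerate symbol. So either $k=0$ or the symbol is degenerate. In the second case the factor is $\Omega^+_{2k}(q)$, and $\varphi(1)\geq q^{k(k-1)/2}$ by the degree formula~\cite[sect.~13.8]{Ca}.

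We have $|L|_{2'}>\frac12q^{n^2}$, $|\Omega^+_{2k}(q)|_{2'}\leq q^{k^2}$ and $|\Gl_m^\pm(q^b)|_{2'}\leq\frac32q^{bm(m+1)/2}$. The odd part of the order of the product over $i$ is thus at most $\frac32q^{j(j+1)/2}$, and
\begin{equation}\label{eq:orth}
 d>\tfrac13\,q^{n(n-1)/2+jk}.
\end{equation}
For $q\geq4$ this contradicts $d\leq3q^{2n-3}$. For $q=2$, lemma~\ref{lem:fixed} and corollary~\ref{cor:bound} give $d\leq\nu<2^{4n-5}$, which leaves only $n=7$. Unless $C(s)=\GU_7(2)$ and $\varphi=1$, the estimates behind~\eqref{eq:orth} then give $d>2^{26}/3>\nu$. So $L=\Omega_{14}^-(2)$ and
\[
 d=5\cdot7\cdot17\cdot31\cdot65=1198925 .
\]
The divisors $299731$ of $d-1$ and $1549$ of $d+1$ are prime to $|\Aut S|$, contrary to~\eqref{eq:order}.

\medskip

{\em The groups $\Sl_n(2)$.} Here $n\geq6$, and $G=Z(G)L$ since the transpose inverse sends $V$ to $V^\vee$. Let $H$ be the unipotent radical of a point stabilizer. If $V^H\neq0$, then $d\leq2^n-1$ by corollary~\ref{cor:bound}, contrary to (F2). So this Harish-Chandra restriction vanishes, and therefore $1$ is not an eigenvalue of $s$. As $\chi$ is not real, the characteristic polynomial of $s$ has an irreducible factor of degree at least three. Let its irreducible factors have degrees $k_i$ and primary components of dimensions $n_i$. Let $r\leq n-3$ be the dimension of the component for $x^2+x+1$. Since $|L|_{2'}>2^{n(n+1)/2-2}$,
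\[
 \log_2d\;>\;\frac{n^2}2-2-\sum_i\frac{n_i^2}{2k_i}\;\geq\;\frac{n^2}2-2-\frac{r^2}4-\frac{(n-r)^2}6\;\geq\;\frac{n^2}4+1 .
\]
So $(\dim T)^2>2^{n^2}$, contrary to~\eqref{eq:order}.

\medskip

{\em The groups $\SU_n(2)$.} Here $n\geq7$. The action on long root subgroups has rank three, and its largest constituent has degree $\frac89(2^{n-1}+(-1)^n)(2^{n-2}-(-1)^n)$. So $d<2^{2n-3}$ by lemma~\ref{lem:fixed} and corollary~\ref{cor:bound}. The {\em level} of an irreducible character of $\GU_n(2)$ is the least $j$ such that a twist by a linear character occurs in $\omega^{\otimes j}$. By~\cite[th.~1.1]{GLT}, a character of level $j$ has degree at least $2^{j(n-j)-1}$, and at least $2^{n^2/4-1}$ if $j\geq n/2$. For $j\geq3$ the degree is thus at least $2^{3n-10}>\gcd(3,n)\,d$. Hence $V|_L$ occurs in $\omega\otimes\omega$.

We saw in the proof of proposition~\ref{prop:weil} that $\SU_n(2)$ and $\GU_n(2)$ have the same commutant on $\omega\otimes\omega$. So $V$ is a $\GU_n(2)$-submodule. The field automorphism inverts the conjugacy classes of $\GU_n(2)$, so it sends $V$ to $V^\vee$. We may therefore assume that $G$ is the image of $\GU_n(2)$.

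Let $Z\subset Q\subset P$ be as in section~\ref{sec:root}. Then $\omega^Z=\omega^Q$ is the representation $\omega$ of $\GU_{n-2}(2)$, and its complement is a sum of three extensions of $H_\psi$ to $P$. So $V$ contains a $P$-module $H_\psi\otimes U$, where $U$ is a Weil representation of $\GU_{n-2}(2)$. Its dimension $u$ satisfies $2\leq u\leq(y+8)/12$ with $y=2^n$. The $Q$-invariants in $T_\epsilon(H_\psi\otimes U)$ have dimension $u(u\pm1)/2$, and $[G:P]\leq(y+1)^2/6$. So~\eqref{eq:frob} gives
\[
 d-1<(y+1)(y+14)/29 .
\]
For $y\geq128$ this contradicts the bound $d\geq(y+1)(y-8)/18$ in (F2).

\medskip

{\em Symplectic groups.} By (F1) we have $q\equiv3\bmod4$. Also $n\geq2$, since all non-real irreducible characters of $\Sl_2(q)$ are Weil characters. We use the notation of section~\ref{sec:root}, with $a=n-1$ and $[G:P]=(q^{2n}-1)/(q-1)$. Now the nontrivial characters of $Z$ form two $A$-orbits, represented by $\psi$ and $\bar\psi$. By (F4) both $\mu=\dim M_\psi$ and $\mu'=\dim M_{\bar\psi}$ are positive. The odd part of $A$ fixes a $P$-submodule of $N$ of dimension $\mu\mu'$, and $d\geq(q-1)q^{n-1}\sqrt{\mu\mu'}$. So~\eqref{eq:frob} gives $d(d-1)<2q^2d^2/(q-1)^3$, which forces $q=3$.

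Then $n\geq3$ and $G=Z(G)L$. The spaces $V^Z$, $V_\psi$ and $V_{\bar\psi}$ are nonzero $P$-modules, the first by lemma~\ref{lem:fixed}. So $\dim(\End V)^P\geq3$. But $\End V$ is multiplicity free, and $G$ has rank three on $G/P$. Hence all three constituents of $\bbC[G/P]$ occur in $\End V$. One of them has dimension $(3^n+1)(3^n-3)/4$, so theorem~\ref{thm:crossing} gives
\[
 d<(9^n-1)/4 .
\]
Since $\chi$ is moved by the diagonal automorphism, the centralizer of $s$ in $\SO_{2n+1}$ is disconnected. So $s$ has a $(-1)$-eigenspace of some dimension $2k>0$ and type $\eta$. Then $C(s)\subset O^\eta_{2k}(3)\times\SO_{2n-2k+1}(3)$, and $d$ is a multiple of
\[
 \binom nk_{\!9}\cdot\frac{3^k+\eta}2,
\]
where the first factor is a Gaussian binomial coefficient.

If $k=n$, the linear characters $\varphi$ give the Weil characters. The other unipotent characters have $\varphi(1)\geq(3^n+1)/2$ by~\cite[sect.~13.8]{Ca}, which makes $d$ too large. If $k<n$, the first factor is at least $(9^n-1)/8$. So $k=1$, $\eta=-1$, $\varphi$ is linear, and $s$ is trivial on the complement of its $(-1)$-eigenspace. This leaves two characters. By proposition~\ref{prop:new} they are those of $S^2(\omega^-)$ and its dual, and $\epsilon=-1$. This is case (b).

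\medskip

{\em The remaining exceptional groups.} In $G_2(q)$, $F_4(q)$, $E_7(2)$ and $E_8(q)$, the character $\chi$ is real whenever $\varphi$ is~\cite{SV,TV}. The non-real unipotent characters and their degrees are listed in~\cite[sect.~13.9]{Ca}. For $G_2(q)$ this leaves $d=q(q^2-1)^2/3$, which violates~\eqref{eq:order} for $q\geq5$. For $F_4(q)$ it leaves the unipotent characters $F_4[\theta^{\pm1}]$ and $F_4[\pm i]$. For $E_7(2)$ and $E_8(q)$ the centralizer must have a factor of type $E_6^\pm$, $E_7$ or $E_8$ on which $\varphi$ is not real. In these three cases the degrees exceed $4q^{15}$, $2^{35}$ and $3q^{57}$ respectively. These numbers bound the number of $G$-conjugates of a long root subgroup, contrary to lemma~\ref{lem:fixed} and corollary~\ref{cor:bound}.

For $E_6(2)$ the same argument gives $d\leq\nu=|L|_{2'}/|\Sl_6(2)|_{2'}=5081895$. The two non-real unipotent characters have degree $45532800$. For $s\neq1$, the only centralizer with $|C(s)|_{2'}\geq|\Sl_6(2)|_{2'}$ is $3\times\Sl_6(2)$. Then $s$ is real and $\varphi=1$, so $\chi$ is real.

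For ${}^2B_2(q)$ with $q\geq128$ and ${}^2G_2(q)$ with $q\geq27$, the degrees in (F3) violate~\eqref{eq:order}. For ${}^2F_4(q)$ with $q\geq8$, the same inequality leaves only $d=(q^2-1)(q^3+1)\sqrt{q/2}$. Here
\[
 |\Aut S|=fq^{12}(q-1)(q^2-1)(q^3+1)(q^2+1)^2(q^4-q^2+1).
\]
Since $d^2\equiv4\bmod(q^2+1)$ and $3\nmid q^2+1$, the odd number $d+\epsilon$ is prime to $q^2+1$ as well as to $d$. By~\eqref{eq:order} it divides $f(q^4-q^2+1)$, which is less than $d-1$. This contradiction completes the proof. \qed

\section{An application to irreducible restrictions}

Dynkin~\cite{Dy} found the connected subgroups of $\Sl(V)$ that remain irreducible on a representation other than $\mathbf 1$, $V$ and $V^\vee$. For finite classical groups the analogous question is the subject of~\cite{MRT}. For our groups, theorem~\ref{thm:main} decides which subgroups have this property.

\begin{thm}
Let $G$, $L$ and $V$ be as in theorem~\ref{thm:main}. Some rational representation of $\Gl(V)$ of dimension greater than $d$ is irreducible under $G$ iff $V|_L$ belongs to one of the families {\rm(a)--(e)}.
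\end{thm}

{\em Proof.} We have $d\geq4$, since $S$ is not in table~\ref{tab:small}. So in the five families we can take $T_\epsilon(V)$. Conversely, let $G$ be irreducible on the module $V_\lambda$, whose highest weight $\lambda$ for $\Sl(V)$ is not $0$, $\varpi_1$ or $\varpi_{d-1}$. Then $\lambda-\lambda_0$ is dominant for some
\[
 \lambda_0\in\{2\varpi_1,\ 2\varpi_{d-1},\ \varpi_1+\varpi_{d-1}\}\cup\{\varpi_2,\dots,\varpi_{d-2}\}.
\]
By Pieri's rule and the decomposition of the square of the adjoint representation, $\End(V_{\lambda_0})$ contains $\End(S^2V)$ for the first three weights and $\End(\Lambda^2V)$ for the others. Write $\lambda=\sum\lambda_i\varpi_i$. By~\cite{PRV}, the multiplicity of an irreducible module in $\End(V_\lambda)$ is the dimension of the space of its zero weight vectors killed by all $e_i^{\lambda_i+1}$, where the $e_i$ are the simple root vectors. So $\End(V_{\lambda_0})$ embeds in $\End(V_\lambda)$. The $G$-invariants of the latter are one-dimensional, hence so are those of $\End(T_\epsilon(V))$ for some $\epsilon$. Now apply theorem~\ref{thm:main}. \qed

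\end{document}
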